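\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\w}{\mathbf{w}}

\begin{document}

\title[The irrationality threshold for weighted products]{Irrationality of rapidly converging series:\\ The threshold for weighted products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barreto, Kang, Kim, Kova\v{c}, and Zhang gave two bounds, $\tilde c_\w\le c_\w$, for the rate of double-exponential growth that forces $\sum_n 1/(a_n^{w_0}\cdots a_{n+d-1}^{w_{d-1}})$ to be irrational. We show that neither is the threshold in general. We lower $c_\w$ whenever the last weight is not the largest. If only the denominators are required to increase, the new exponent is optimal for a family of tuples with arbitrarily large weights. For $\sum_n 1/a_n^2$ the threshold is exactly $2$, while the $abc$ conjecture implies that it is less than $2$ for all higher powers. For every $\w$, the number $\tilde c_\w$ is the exact threshold for almost all values of the sum. We also show that, for strictly increasing $a_n$, the Erd\H{o}s--Graham sum $\sum_n 1/(a_na_{n+1})$ is irrational unless $a_n^{1/\phi^n}$ converges to a finite limit, where $\phi$ is the golden ratio.
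\end{abstract}

\maketitle

\section{Declaration of AI usage}
The results and text of this paper were produced by an AI model, starting from~\cite{BKKKZ}. The proofs do not rely on computer calculations, and they have not been checked by a referee or a proof assistant. The following ingredients come from elsewhere.
\begin{enumerate}
\item Comparing a tail with the denominator of a partial sum is Fourier's method. Restarting the estimates after a period of slow growth is an idea of Erd\H{o}s~\cite{Erdos}, also used in~\cite{BKKKZ}.
\item Our examples build on Sylvester's sequence and on the known identity $\sum_{j\ge0}4^jz^{2^j}/(1+z^{2^j})^2=z/(1-z)^2$; see, e.g.,~\cite{Kanoko}.
\item The countability argument in Section~\ref{sec:typical} adapts one of Koizumi~\cite{Koizumi}.
\item Theorems~\ref{thm:answer}(3) and~\ref{thm:abc}, and no other theorems here, use the $abc$ conjecture. A proof of it has just been announced~\cite{OpenAI}. We have not examined that proof, so we state the dependence explicitly.
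\end{enumerate}

\section{Introduction}
Fix a tuple $\w=(w_0,\dots,w_{d-1})$ of non-negative integers with $w_{d-1}\ge1$, and put $W=\max_j w_j$. For sequences of positive integers $\{a_n\}$ and $\{b_n\}$ write
\[ A_n=a_n^{w_0}a_{n+1}^{w_1}\cdots a_{n+d-1}^{w_{d-1}},\qquad S=\sum_{n=1}^\infty\frac{b_n}{A_n}. \]
We consider strictly increasing sequences $\{a_n\}$ with $A_n\ge n^{1+\tau}$ for some $\tau>0$ and all large $n$; this lower bound is automatic unless $\sum_j w_j=1$. The \emph{threshold} $\kappa_\w$ is the infimum of those $c>1$ for which every such sequence satisfies
\[ \limsup_{n\to\infty}a_n^{1/c^n}=\infty\quad\implies\quad\sum_{n=1}^\infty\frac1{A_n}\notin\mathbb{Q}. \]

A theorem of Erd\H{o}s~\cite{Erdos}, together with Sylvester's sequence, gives $\kappa_{(1)}=2$. Han\v{c}l~\cite{Hancl} showed for $\w=(1)$ that irrationality also follows from $1<\liminf a_n^{1/2^n}<\limsup a_n^{1/2^n}$. The case $\w=(1,1)$ was a problem of Erd\H{o}s and Graham~\cite[p.~64]{EG}. Barreto, Kang, Kim, Kova\v{c}, and Zhang~\cite[Theorems 3 and 5]{BKKKZ} solved it, and proved in general that
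\[ \tilde c_\w\le\kappa_\w\le c_\w, \]
where $\tilde c_\w$ and $c_\w$ are the largest real roots of
\[ \widetilde P_\w(x)=(x-1)\sum_{j=0}^{d-1}w_jx^j-x^{d-1},\qquad P_\w(x)=(x-1)\sum_{j=0}^{d-1}w_jx^j-Wx^{d-1}. \]
These bounds agree only for $W=1$. Apart from Erd\H{o}s's bound $\kappa_\w\le2$, we know of no better ones in the literature. The following is left open in~\cite[Section 5]{BKKKZ}.

\begin{question}\label{que}
If $W\ge2$, where does $\kappa_\w$ lie between $\tilde c_\w$ and $c_\w$?
\end{question}

Put $W_j=\max\{w_j,\dots,w_{d-1}\}$ and $W_d=0$. Let $\hat c_\w$ be the largest real root of
\[ \widehat P_\w(x)=(x-1)\sum_{j=0}^{d-1}w_jx^j-\sum_{j=0}^{d-1}(W_j-W_{j+1})x^j. \]
We do not determine $\kappa_\w$ for every $\w$, but we show that both earlier bounds fail to be the threshold for infinitely many tuples.

\begin{theorem}\label{thm:answer}\leavevmode
\begin{enumerate}
\item We always have $\kappa_\w\le\hat c_\w\le c_\w$, and $\hat c_\w<c_\w$ whenever $w_{d-1}<W$.
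\item If $\w=(2,\dots,2)$, then $\kappa_\w\ge2^{1/d}>\tilde c_\w$. In particular, $\kappa_{(2)}=2$.
\item The $abc$ conjecture implies that $\kappa_\w<c_\w$ whenever $W>\max\{2,d\}$. In particular, it implies that $\kappa_{(k)}=2$ if and only if $k\le2$.
\end{enumerate}
\end{theorem}

Here is a heuristic for the roles of these constants, in the spirit of the one attributed to Tao in~\cite{BKKKZ}. Suppose that $\log a_n\approx c^n$. A tail of a rational series cannot be smaller than about the reciprocal of the denominator of the preceding partial sum. Estimating this denominator by $\prod a_k^W$ leads to $c_\w$. However, the most recent $a_k$ have not yet occurred with their largest exponent, and accounting for this leads to $\hat c_\w$. If one compares the tail with the \emph{number} of possible partial sums, about $\prod a_k$, one arrives at $\tilde c_\w$. So $\tilde c_\w$ should govern typical sums, while algebraic identities may allow particular sums to do better.

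Part (1) comes from a more general theorem. For $c>1$, call the pair of sequences $\{a_n\}$, $\{b_n\}$ \emph{$c$-admissible} if
\begin{itemize}
\item[(A1)] $\{A_n\}$ is eventually non-decreasing;
\item[(A2)] $\sum_n b_nA_n^{\alpha-1}<\infty$ for some $\alpha\in(0,1)$;
\item[(A3)] $\sum_n c^{-n}\log b_n<\infty$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $c\ge\hat c_\w$, and suppose that $c$ is not a multiple root of $\widehat P_\w$. If the pair $\{a_n\}$, $\{b_n\}$ is $c$-admissible and $S$ is rational, then the sequence $a_n^{1/c^n}$ is bounded. If moreover $\widehat P_\w$ has no complex root $x\ne c$ with $|x|=c$, then this sequence converges.
\end{theorem}

\begin{remark}\label{rem:main}\leavevmode
\begin{enumerate}
\item We have $\widehat P_\w(1)=-W$, so $\hat c_\w>1$. For $x>1$,
\[ \widehat P_\w(x)-P_\w(x)=\sum_{j=0}^{d-1}(W_j-W_{j+1})(x^{d-1}-x^j)\ge0, \]
with strict inequality exactly when $w_{d-1}<W$. This proves the comparisons with $c_\w$ in Theorem~\ref{thm:answer}(1), and Theorem~\ref{thm:main} for all $c>\hat c_\w$ gives $\kappa_\w\le\hat c_\w$. Also $\hat c_\w\le2$, because $W_j-W_{j+1}\le w_j$.
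\item If $w_{d-1}=W$, then $\hat c_\w=c_\w$ is a simple root and the only root of its modulus; see the end of Section~\ref{sec:main}. So, for a strictly increasing sequence, $\sum_n1/(a_na_{n+1})$ is irrational unless $a_n^{1/\phi^n}$ has a finite limit, where $\phi=(1+\sqrt5)/2$. Every limit $C>1$ does occur with a rational sum~\cite[Theorem 2]{BKKKZ}, and so does $C=1$, for $a_n=n$.
\item In~\cite[Theorem 3]{BKKKZ} it is assumed that $\{a_n\}$ is non-decreasing, $b_n\le n^\eta$, and $A_n\ge n^{1+\tau}$ with $0<\eta<\tau$. These conditions imply (A1)--(A3), so that theorem is contained in Theorem~\ref{thm:main}. Our numerators may grow double-exponentially.
\end{enumerate}
\end{remark}

For the next result it is convenient to reverse the weights. Let $\omega_i=w_{d-1-i}$ for $0\le i<d$ and $\omega_i=0$ for $i\ge d$. Put
\[ \Omega_{-1}=0,\qquad \Omega_i=\max\{\omega_0,\dots,\omega_i\},\qquad f_i=\omega_i-\Omega_{i-1}, \]
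and $f_i^\pm=\max\{\pm f_i,0\}$. Then $f_i=-W$ for $i\ge d$, and
\begin{equation}\label{eq:Fhat}
\widehat F(z):=\sum_{i\ge0}f_iz^i=\frac{z^d\widehat P_\w(1/z)}{1-z}.
\end{equation}
The $abc$ conjecture states that, for each $\epsilon>0$, coprime positive integers $u,v$ satisfy $u+v\ll_\epsilon\operatorname{rad}(uv(u+v))^{1+\epsilon}$, where $\operatorname{rad}$ is the product of the distinct prime factors.

\begin{theorem}\label{thm:abc}
Assume the $abc$ conjecture. Let $c>1$ be such that
\[ F^*(z):=\widehat F(z)+\sum_{i:\,f_i\ne0}(f_i^+-1)z^{i+1} \]
is positive on $[0,1/c]$. If the pair $\{a_n\}$, $\{b_n\}$ is $c$-admissible and $S$ is rational, then $a_n^{1/c^n}$ is bounded. In particular,
\begin{equation}\label{eq:powers}
\kappa_{(k)}\le\frac{k+1+\sqrt{(k+1)^2+4k^2}}{2k}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{eq:powers} equals $2$ for $k=2$ and decreases to $\phi$. In the opposite direction we have the following constructions.

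\begin{theorem}\label{thm:construction}\leavevmode
\begin{enumerate}
\item Suppose that, for some $m\ge0$ and $e_1,\dots,e_m\in\{0,\dots,W\}$,
\[ (w_{d-1},\dots,w_0)=(1,2,\dots,W,\underbrace{e_1,\dots,e_1}_{W},\dots,\underbrace{e_m,\dots,e_m}_{W}). \]
Then there is a sequence $\{a_n\}$ satisfying \textup{(A1)} and \textup{(A2)} with $b_n=1$, such that $S\in\mathbb{Q}$ and $1<\limsup_{n\to\infty}a_n^{1/\hat c_\w^n}<\infty$.
\item Suppose that $W=1$, $\log b_n=O(\hat c_\w^n)$, and $\sum_n\hat c_\w^{-n}\log b_n=\infty$. Then there is a sequence $\{a_n\}$ satisfying \textup{(A1)} and \textup{(A2)}, such that $S\in\mathbb{Q}$ and $\limsup_{n\to\infty}a_n^{1/\hat c_\w^n}=\infty$.
\item Suppose that $\w=(2,\dots,2)$, and let $k$ be an integer with $2^k>d$. Then there is a strictly increasing sequence $\{a_n\}$ with
\[ \log a_n\asymp2^{kn/((k+1)d)},\qquad\sum_{n=1}^\infty\frac1{A_n}=\frac1{(d!)^2(4^k-1)}. \]
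\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:construction}\leavevmode
\begin{enumerate}
\item By Part (1), the exponent in Theorem~\ref{thm:main} is optimal for a family that contains all tuples with $W=1$, and infinitely many tuples for each larger $W$. For $W\ge2$ these examples have increasing $A_n$ but non-monotone $a_n$, so they do not bound $\kappa_\w$ from below. By Part (2), condition (A3) is optimal for $W=1$.
\item Letting $k\to\infty$ in Part (3) gives $\kappa_{(2,\dots,2)}\ge2^{1/d}$. Here $\widetilde P_\w(x)=2x^d-2-x^{d-1}$ is positive for $x\ge2^{1/d}$. As $\kappa_{(2)}\le2$, Theorem~\ref{thm:answer}(2) follows.
\end{enumerate}
\end{remark}

Finally, $\tilde c_\w$ gives the right answer for typical sums, for every $\w$.

\begin{theorem}\label{thm:typical}\leavevmode
\begin{enumerate}
\item There is a Lebesgue null set $\mathcal N\subset\mathbb{R}$ such that Theorem~\ref{thm:main} holds with $\widetilde P_\w$ and $\tilde c_\w$ in place of $\widehat P_\w$ and $\hat c_\w$, and with the assumption $S\notin\mathcal N$ in place of $S\in\mathbb{Q}$.
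\item There are only countably many sequences $\{a_n\}$ for which $\log a_{n+1}/\log a_n$ has a finite limit greater than $\tilde c_\w$ and $\sum_n1/A_n$ is algebraic.
\end{enumerate}
\end{theorem}

Neither statement holds with a smaller constant than $\tilde c_\w$. Indeed, it is shown in~\cite[Section 4]{BKKKZ} that, for each $C>1$, the sums $\sum_n1/A_n$ over eventually increasing sequences with $a_n^{1/\tilde c_\w^n}\to C$ fill an interval.

\begin{example}
For $\w=(1,0,2,1)$, the example of~\cite{BKKKZ}, we have $\widehat P_\w(x)=x^4-3x^2+x-1$. The exponent drops from $1.914\ldots$ to $1.661\ldots$.

For $\w=(d,d-1,\dots,1)$ with $d\ge2$, we have $c_\w\ge2$ and $\widehat P_\w(x)=x^d-d-1$. The exponent drops from $2$ to $(d+1)^{1/d}$, which is optimal in Theorem~\ref{thm:main}.

For $d=1$ and $k=2$, Theorem~\ref{thm:construction}(3) gives
\[ \frac1{15}=\frac1{4^2}+\frac1{16^2}+\frac1{62^2}+\frac1{1921^2}+\frac1{3811264^2}+\cdots. \]
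Its growth exponent $2^{2/3}$ already exceeds $\tilde c_{(2)}=3/2$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We index each term by its last factor. Set $a_n=1$ for $n\le0$, and
\[ x_n=\prod_{i\ge0}a_{n-i}^{\omega_i},\qquad y_n=b_{n-d+1},\qquad r_n=\sum_{k\ge n}\frac{y_k}{x_k}, \]
where the last two are defined for $n\ge d$. Thus $x_n=A_{n-d+1}$ and $S=r_d$. Write
\[ \ell_n=\log a_n,\qquad X_n=\log x_n,\qquad L_n=\sum_{k\le n}X_k,\qquad\sigma_n=\log(x_nr_n)\ge0, \]
and note that $\sum_{k\le n}\ell_k\le L_n\le dW\sum_{k\le n}\ell_k$. For a power series $F(z)=\sum_iF_iz^i$, put $(F*\ell)_n=\sum_iF_i\ell_{n-i}$.

In this section the pair $\{a_n\}$, $\{b_n\}$ is $c$-admissible. We call a sequence $\{\varepsilon_n\}$ \emph{negligible} if $\sum_n|\varepsilon_n|c^{-n}<\infty$. Fix $T\ge1$ with $\sum_ny_nx_n^{\alpha-1}\le T$.

\begin{lemma}\label{lem:tail}
For all large $n$ we have $r_n\le Tx_n^{-\alpha}$. If in addition $X_{n+H}\ge X_n/\alpha$ for some $H\in\mathbb{N}$, then
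\[ \sigma_n\le g_n:=\log(H+T)+\sum_{k=n}^{n+H-1}\log y_k. \]
For fixed $H$, the sequence $\{g_n\}$ is negligible.
\end{lemma}

\begin{proof}
The first bound follows from (A1) and (A2). Applying it to $r_{n+H}$ gives
\[ x_nr_n\le y_n+\dots+y_{n+H-1}+T\le(H+T)\,y_n\cdots y_{n+H-1}. \]
The last claim follows from (A3).
\end{proof}

We say that a power series $F$ has \emph{type $c$} if $(1-z)F(z)$ is a real polynomial, $F>0$ on $[0,1/c)$, and $F$ has at most a simple zero at $1/c$. Such a series has bounded coefficients, and
\begin{equation}\label{eq:factor}
(1-z)F(z)=(1-cz)^mG(z),
\end{equation}
where $m\in\{0,1\}$ and $G$ is a polynomial that is positive on $[0,1/c]$.

The coefficients $f_i$ can change sign many times, which obstructs the argument with peaks in~\cite{BKKKZ}. The next lemma replaces it.

\begin{lemma}\label{lem:kernel}
If $F$ has type $c$, then there is a power series $K(z)=\sum_jK_jz^j$ with $0\le K_j\ll c^j$ such that $KF-1$ has non-negative coefficients.
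\end{lemma}

\begin{proof}
Choose $c'\in(1,c)$ such that $G>0$ on $[0,1/c']$. By P\'olya's theorem~\cite[Theorem 56]{HLP}, a polynomial in $u$ that is positive on $[0,1]$ equals $\sum_{j=0}^k\beta_ju^j(1-u)^{k-j}$ for some $k\ge1$ and positive $\beta_j$. Write $G$ in this form with $u=c'z$, and set
\[ K(z)=\frac{1-z}{\beta_0(1-c'z)^k(1-cz)^m}. \]
Its coefficients are $O(c^j)$. They are non-negative, because those of $(1-z)/(1-c'z)$ are. Finally, $KF=\sum_{j=0}^k(\beta_j/\beta_0)\bigl(c'z/(1-c'z)\bigr)^j$.
\end{proof}

All our upper bounds on growth will follow from one analytic statement.

\begin{proposition}\label{prop:growth}
Let $F$ have type $c$. Suppose that there are constants $C,h\ge0$ and a negligible sequence $\varepsilon_n\ge0$ such that, for all large $n$,
\begin{align}
\log(1/r_n)&\le CL_{n-1}+\varepsilon_n,\label{eq:crude}\\
(F*\ell)_n&\le C(\sigma_n+\sigma_{n-1}+\dots+\sigma_{n-h})+\varepsilon_n.\label{eq:fine}
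\end{align}
Then $\ell_n/c^n$ is bounded. If $F$ has no zero $z\ne1/c$ with $|z|=1/c$, then $\ell_n/c^n$ converges.
\end{proposition}

\begin{proof}
Put $\nu_n=L_n/c^n$. For every $H\in\mathbb{N}$ and large $n$, monotonicity of $X_n$ gives
\begin{equation}\label{eq:plateau}
X_{n+H}<X_n/\alpha\quad\implies\quad\nu_{n+H}\le(1+H/\alpha)c^{-H}\nu_n.
\end{equation}

\medskip\noindent\emph{Boundedness.}
Let $B>1$ be a constant to be chosen later, and fix $H$ with $c^H>B(1+H/\alpha)$. With $g_n$ from Lemma~\ref{lem:tail}, put
\[ E_n=\varepsilon_n+g_n+\dots+g_{n-h},\qquad\tau_P=\sum_{n>P}E_nc^{-n}. \]
Then $\tau_P$ decreases to $0$. We claim that, for all large $P$,
\begin{equation}\label{eq:claim}
\sup_{n\ge P}\nu_n\le B\delta,\qquad\text{where }\delta=\max\{\nu_P,\tau_P\}.
\end{equation}
This implies that $\ell_n/c^n$ is bounded. In the proof of the claim, implied constants do not depend on $B$, $H$, or $P$.

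Suppose that \eqref{eq:claim} fails, and let $R>P$ be the first index with $\nu_R>B\delta$. Keeping $\delta$ fixed, replace $P$ by the last index before $R$ with $\nu_P\le\delta$. We still have $\tau_P\le\delta$, and now $\delta<\nu_n\le B\delta$ for $P<n<R$. Let $Q\le R$ be the first index after $P$ with $X_Q\ge\alpha X_R$.

For $P<n<Q$ we have $X_{n+H}\ge X_n/\alpha$. Indeed, if $n+H\ge R$, this follows from the definition of $Q$. If $n+H<R$, it follows from \eqref{eq:plateau}, since otherwise $\nu_{n+H}<\delta$. Hence $\sigma_n\le g_n$ for $P<n<Q$. For $P-h<n\le P$, we use instead $\sigma_n\le X_n+\log T\le L_P+g_n$.

Let $\ell'_n=\ell_n$ for $n>P$, and $\ell'_n=0$ otherwise. As $F$ has bounded coefficients, \eqref{eq:fine} gives
\[ (F*\ell')_n\le O(L_P+E_n)\qquad(P<n<Q). \]
Convolving with the series $K$ of Lemma~\ref{lem:kernel}, we obtain for these $n$
\[ \ell_n\le(KF*\ell')_n\ll\sum_{j=P+1}^nc^{n-j}(L_P+E_j)\ll(\nu_P+\tau_P)c^n\ll\delta c^n. \]
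Therefore $L_{Q-1}\ll\delta c^Q$. By Lemma~\ref{lem:tail} and \eqref{eq:crude},
\[ \alpha X_Q\le CL_{Q-1}+E_Q\ll\delta c^Q. \]
For $Q\le k\le R$ we have $X_k\le X_R\le X_Q/\alpha$, so
\[ L_R\ll(R-Q+1)\delta c^Q\ll\delta c^R. \]
Thus $\nu_R\le B_0\delta$ with $B_0$ independent of $B$. Choosing $B>B_0$ gives a contradiction and proves \eqref{eq:claim}.

\medskip\noindent\emph{Convergence.}
If $\liminf\nu_n=0$, then \eqref{eq:claim} gives $\nu_n\to0$, and we are done. Otherwise $\nu_n\asymp1$ for large $n$. Then \eqref{eq:plateau}, with a large fixed $H$, and Lemma~\ref{lem:tail} show that $\{\sigma_n\}$ is negligible. By \eqref{eq:fine}, so is the positive part of $(F*\ell)_n$.

Let $\Lambda(z)=\sum_n\ell_nz^n$. For $0<z<1/c$ we have $\sum_n(F*\ell)_nz^n=F(z)\Lambda(z)\ge0$. Letting $z\uparrow1/c$, we see that the negative part of $(F*\ell)_n$ is negligible too.

Put $\psi_n=\ell_n-c\ell_{n-1}=O(c^n)$. By \eqref{eq:factor},
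\[ G(z)\sum_n\psi_nz^n=(1-z)(1-cz)^{1-m}F(z)\Lambda(z), \]
so $G*\psi$ is negligible. Since $G$ has no zeros on the circle $|z|=1/c$, its reciprocal has a Laurent expansion $\sum_{k\in\mathbb{Z}}u_kz^k$ that converges absolutely there. Hence $\psi=u*(G*\psi)$ is negligible. As $\psi_n/c^n=\ell_n/c^n-\ell_{n-1}/c^{n-1}$, the sequence $\ell_n/c^n$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_n=\prod_{i\ge0}a_{n-i}^{\Omega_i}$. For $j\le k\le n$, the exponent of $a_j$ in $x_k$ is $\omega_{k-j}\le\Omega_{n-j}$. So $x_k$ divides $D_n$ for all $k\le n$. If $S$ is rational with denominator $q$, then
\[ p_n:=qD_{n-1}r_n \]
is a positive integer. This gives \eqref{eq:crude}, because $\log D_{n-1}\le WL_{n-1}$. Since $X_n-\log D_{n-1}=(\widehat F*\ell)_n$, we also have
\begin{equation}\label{eq:pn}
\log p_n=\sigma_n+\log q-(\widehat F*\ell)_n.
\end{equation}
As $p_n\ge1$, inequality \eqref{eq:fine} holds with $F=\widehat F$. By \eqref{eq:Fhat}, the series $\widehat F$ has type $c$, and its zeros of modulus $1/c$ correspond to the roots of $\widehat P_\w$ of modulus $c$. Proposition~\ref{prop:growth} completes the proof.
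\end{proof}

If $w_{d-1}=W$, then
\begin{equation}\label{eq:gamma}
\widehat F(z)=W-\sum_{i\ge1}\gamma_iz^i,\qquad\gamma_i=W-\omega_i\ge0,
\end{equation}
and $\gamma_i=W$ for $i\ge d$. So the zero in $(0,1)$ is simple, and by the triangle inequality no other zero has the same modulus. This was used in Remark~\ref{rem:main}(2).

\section{Proof of Theorem~\ref{thm:abc}}
So far we have only used $p_n\ge1$. We now use the relation between consecutive $p_n$. Since $\Omega_i-\Omega_{i-1}=f_i^+$ and $\Omega_i-\omega_i=f_i^-$, multiplying $r_n=y_n/x_n+r_{n+1}$ by $qD_n$ gives
\begin{equation}\label{eq:recurrence}
p_n\prod_{i\ge0}a_{n-i}^{f_i^+}=qy_n\prod_{i\ge0}a_{n-i}^{f_i^-}+p_{n+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:abc}]
Divide the three terms of \eqref{eq:recurrence} by their greatest common divisor $g$. The radical of the product of the quotients is at most $qy_np_n(p_{n+1}/g)\prod_{f_i\ne0}a_{n-i}$. So the $abc$ conjecture gives, for $0<\epsilon<1$,
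\[ p_n\prod_ia_{n-i}^{f_i^+}\ll_{\epsilon,q}\Bigl(y_np_np_{n+1}\prod_{f_i\ne0}a_{n-i}\Bigr)^{1+\epsilon}. \]
Take logarithms and apply \eqref{eq:pn} to $p_{n+1}$. In the terms multiplied by $\epsilon$, use the consequence $\log p_n\le\sigma_n+\log q+W\sum_{k<n}\ell_k$ of \eqref{eq:pn}. We get
\[ (F^**\ell)_{n+1}-(2W+1)\epsilon\sum_{k\le n}\ell_k\le2(\sigma_{n+1}+\sigma_n)+2\log y_n+O(1). \]
This is \eqref{eq:fine} for $F(z)=F^*(z)-(2W+1)\epsilon z/(1-z)$, which has type $c$ when $\epsilon$ is small. Inequality \eqref{eq:crude} holds as before, so Proposition~\ref{prop:growth} applies.

For $\w=(k)$ we have $(1-z)F^*(z)=k-(k+1)z-kz^2$, which gives \eqref{eq:powers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:answer}(3)]
By Part (1), we may assume that $w_{d-1}=W$. Let $z_0=1/c_\w$, so that $\sum_i\gamma_iz_0^i=W$ by \eqref{eq:gamma}. The function
\[ F^*(z)=\widehat F(z)+z\Bigl(W-1-\sum_{\gamma_i>0}z^i\Bigr) \]
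is concave on $[0,1)$ and positive at $0$. If $F^*(z_0)>0$, then Theorem~\ref{thm:abc} applies to some $c<c_\w$.

Put $u=\sum_{\gamma_i=1}z_0^i$. This sum has at most $d-1$ terms, each less than $1$, so $W>\max\{2,d\}$ implies $u<W-2$. Hence $\sum_{\gamma_i>0}z_0^i\le(W+u)/2<W-1$, and indeed $F^*(z_0)>0$.
\end{proof}

When $\{a_n\}$ itself is increasing, \eqref{eq:recurrence} can lower the exponent without any appeal to $abc$. We show this for $\w=(2,1)$, where $c_\w=2$ and $\hat c_\w=\sqrt3$.

\begin{proposition}\label{prop:21}
We have $\kappa_{(2,1)}<\sqrt3$.
\end{proposition}

\begin{proof}
Let $\{a_n\}$ be strictly increasing, $b_n=1$, and $S\in\mathbb{Q}$. Write $(a,b,e,f)=(a_{n-1},\dots,a_{n+2})$, $\pi_i=p_{n+i}$, and $N=q(a_1\cdots a_{n-2})^2$. Then \eqref{eq:recurrence} reads
\[ \pi_0ab=N+\pi_1,\qquad\pi_1be=Na^2+\pi_2,\qquad\pi_2ef=Na^2b^2+\pi_3. \]
We claim that $\max\{\pi_0,\dots,\pi_3\}>a^{1/7}$ for large $n$. Suppose not. The integers $u=\pi_0a^3-\pi_1e$ and $v=\pi_1b^3-\pi_2f$ satisfy
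\[ bu=\pi_1a^2-\pi_2,\qquad ev=\pi_2b^2-\pi_3, \]
so they are positive. As $b>a$, we have $u\le a^{8/7}$, and hence $e\gg a^{20/7}$. Now $v\ge1$ gives $b\gg a^{19/14}$, and hence $u\ll a^{11/14}$. The integer $Z=\pi_1^3\pi_2a-\pi_0u^2v$ satisfies
\[ eZ=2\pi_0\pi_1\pi_2^2a^2-\pi_1^2\pi_2au-\pi_0\pi_2^3+\pi_0\pi_3u^2=2\pi_0\pi_1\pi_2^2a^2\bigl(1+O(a^{-1/14})\bigr). \]
So $0<Z\ll a^{-2/7}$, which is impossible for large $n$.

By the claim and \eqref{eq:pn}, inequality \eqref{eq:fine} holds with $h=3$ and
\[ F(z)=(1+z+z^2+z^3)\frac{1-3z^2}{1-z}+\frac{z^4}7. \]
This function is positive on $[0,1/\sqrt3]$, so it has type $c$ for some $c<\sqrt3$. Proposition~\ref{prop:growth} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:construction}}
All three constructions are explicit telescoping series.

\begin{proof}[Proof of Parts (1) and (2)]
Every tuple with $W=1$ has the form in Part (1), so we treat both parts together. Set $e_k=0$ for $k>m$, and let $Y(t)=\sum_{k\ge1}(W-e_k)t^k$. Then
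\[ \widehat F(z)=(1+z+\dots+z^{W-1})\bigl(1-Y(z^W)\bigr). \]
Hence $\rho=\hat c_\w^{-W}$ is the unique solution of $Y(\rho)=1$ in $(0,1)$, and $\hat c_\w$ is a simple root of $\widehat P_\w$.

In Part (1) let $\beta_j=1$ for all $j$. In Part (2) let $\beta_j=y_j$ for $j\ge d$, and $\beta_j=1$ for $j<d$. For $j\ge1$ define
\[ u_j=\prod_{k=1}^{j-1}s_{j-k}^{W-e_k},\qquad s_j=\beta_ju_j+1,\qquad M_j=(s_1\cdots s_{j-1})^W. \]
Put $a_{jW}=s_j$, and $a_n=1$ if $W\nmid n$. For $n=jW+i$ with $0\le i<W$, we have $x_n=M_js_j^{i+1}/u_j$. Therefore
\[ \frac{\beta_j}{x_n}=\frac1{M_js_j^i}-\frac1{M_js_j^{i+1}},\qquad M_js_j^i<x_n\le M_js_j^{i+1}. \]
Since $M_{j+1}=M_js_j^W$, the series telescopes to a rational number. Moreover, $x_n$ is strictly increasing and grows at least exponentially.

Let $\mu_j=\rho^j\log s_j>0$. From $s_j>u_j$ and $Y(\rho)=1$ we get, for large $j$,
\[ \mu_j\ge\sum_{k=1}^{j-1}(W-e_k)\rho^k\mu_{j-k}\ge\Bigl(1-\frac{W\rho^j}{1-\rho}\Bigr)\min_{i<j}\mu_i. \]
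As $\sum_j\rho^j$ converges, it follows that $\inf_j\mu_j>0$. In Part (1), condition (A2) is clear and Theorem~\ref{thm:main} shows that $\mu_j$ is bounded. This proves Part (1).

In Part (2) we have $\log M_j\gg\rho^{-j}$ and $\log\beta_j=O(\rho^{-j})$. So $x_j\le M_j(\beta_j+1)\le M_j^{O(1)}$, and (A2) follows from $\beta_j/x_j\le1/M_j$. Suppose that $\mu_j\le\Gamma$ for all $j$. Then, for $0<t<\rho$,
\[ \sum_jt^j\log\beta_j\le\sum_jt^j\log\frac{s_j}{u_j}=\bigl(1-Y(t)\bigr)\sum_jt^j\log s_j\le\Gamma\rho\,\frac{Y(\rho)-Y(t)}{\rho-t}. \]
Letting $t\uparrow\rho$ gives $\sum_j\rho^j\log\beta_j<\infty$, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Part (3)]
Put $\Delta=4^k-1\ge d^2$, and define
\[ t_0=2^k,\qquad t_{j+1}=2t_j^2-1,\qquad v_j=2^jt_0t_1\cdots t_{j-1},\qquad v_0=1. \]
Since $t_{j+1}^2-1=4t_j^2(t_j^2-1)$, we have $t_j^2-1=\Delta v_j^2$. In particular, $t_j/v_j>d$.

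We build the sequence in blocks of length $d$, keeping track of an integer $M$ that starts at $1$. If $v_j\mid M$, we may append a \emph{block of type $j$}, namely
\[ 2M,\ 3M,\ \dots,\ dM,\ Mt_j/v_j, \]
and then replace $M$ by $M'=Mt_j$. For $d=1$ the block consists of its last entry only. The entries are strictly increasing and lie in $(M,M']$, so the whole sequence is strictly increasing.

The product of the $d$ consecutive entries that start at position $i$ of this block is $d!\,M^dt_j^i/v_j$. The corresponding $d$ terms of the series add up to
\[ \frac{v_j^2}{(d!)^2M^{2d}}\sum_{i=1}^dt_j^{-2i}=\frac1{(d!)^2\Delta}\Bigl(\frac1{M^{2d}}-\frac1{(M')^{2d}}\Bigr). \]
Hence every infinite succession of blocks gives the sum $1/((d!)^2\Delta)$.

It remains to choose the types. The only obstacle to taking $j=0,1,2,\dots$ in turn is the factor $2^j$ in $v_j$, and each extra block of type $0$ supplies $k$ factors of $2$. So begin with one block of type $0$. Then, in round $m=1,2,\dots$, append $k+1$ blocks of types
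\[ 0,\ (m-1)k+1,\ (m-1)k+2,\ \dots,\ mk. \]
Just before the block of type $j>0$ in round $m$, we have $M=t_0^{m+1}t_1\cdots t_{j-1}=2^{mk-j}v_j$, so this block is allowed.

After round $m$ we have $M=v_{mk}t_{mk}$. Since $1\le v_j\le t_j$ and $t_0^{2^j}\le t_j\le(2t_0)^{2^j}$, this gives $\log M\asymp2^{mk}$. The entries $a_n$ added in round $m$ therefore satisfy $\log a_n\asymp2^{mk}$, and their indices are $n=(k+1)dm+O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:typical}
\begin{proof}[Proof of Part (1)]
For $n>d$ and positive integers $a_1,\dots,a_{n-1}$, $y_d,\dots,y_{n-1}$, consider the open interval with left endpoint $\sum_{k=d}^{n-1}y_k/x_k$ and length
\[ \lambda_n=\prod_{k=1}^{n-1}\frac1{4a_k(1+\log a_k)^2}\prod_{k=d}^{n-1}\frac1{2y_k^2}. \]
We have $\sum_{a\ge1}a^{-1}(1+\log a)^{-2}\le2$ and $\sum_{y\ge1}y^{-2}<2$. So, for fixed $n$, the union of all these intervals has measure at most $2^{1-n}$. Let $\mathcal N$ be the set of points that lie in this union for infinitely many $n$. It is null by the Borel--Cantelli lemma.

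Take a $c$-admissible pair with $S\notin\mathcal N$. Then $r_n\ge\lambda_n$ for all large $n$, so
\[ \log\frac1{r_n}\le\sum_{k<n}\ell_k+\varepsilon_n,\qquad\varepsilon_n=n\log8+2\sum_{k<n}\log(1+\ell_k)+2\sum_{k=d}^{n-1}\log y_k. \]
By Lemma~\ref{lem:tail} and (A3), this gives $\alpha\ell_n\le3\sum_{k<n}\ell_k+O(c^n)$. Hence $\log(1+\ell_n)=O(n)$, and $\{\varepsilon_n\}$ is negligible. Thus \eqref{eq:crude} holds. So does \eqref{eq:fine}, in the form $X_n-\sum_{k<n}\ell_k\le\sigma_n+\varepsilon_n$, with
\[ F(z)=\sum_i\omega_iz^i-\frac z{1-z}=\frac{z^d\widetilde P_\w(1/z)}{1-z}. \]
Now apply Proposition~\ref{prop:growth}.
\end{proof}

\begin{proof}[Proof of Part (2)]
Let $b_n=1$ and $\ell_{n+1}/\ell_n\to c>\tilde c_\w$. Then $X_{n+1}/X_n\to c$, so $x_nr_n=1+O(x_n/x_{n+1})$. The number
\[ \xi_n=\Bigl(r_n\prod_{i\ge1}a_{n-i}^{\omega_i}\Bigr)^{-1/\omega_0}=a_n(x_nr_n)^{-1/\omega_0}=a_n+O\Bigl(\frac{a_nx_n}{x_{n+1}}\Bigr) \]
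depends only on $S$ and $a_1,\dots,a_{n-1}$. Moreover,
\[ \log\frac{a_nx_n}{x_{n+1}}=-\bigl(c^{1-d}\widetilde P_\w(c)+o(1)\bigr)\ell_n\longrightarrow-\infty. \]
So $a_n$ is the integer nearest to $\xi_n$ for all large $n$. The sequence is therefore determined by $S$ and a finite initial segment, and there are only countably many such data with $S$ algebraic.
\end{proof}

\section{Remaining open questions}
A formula for $\kappa_\w$ valid for all $\w$ is still missing. Theorem~\ref{thm:answer} and Proposition~\ref{prop:21} rule out each of $\tilde c_\w$, $\hat c_\w$, and $c_\w$. The simplest undecided cases are
\[ \sqrt2\le\kappa_{(2,1)}<\sqrt3,\qquad\sqrt2\le\kappa_{(2,2)}\le\phi,\qquad\frac43\le\kappa_{(3)}\le\frac{2+\sqrt{13}}3, \]
where the last inequality uses $abc$. By Theorem~\ref{thm:typical}, any improvement on the lower bound $\tilde c_\w$ must produce sums in a null set, so it cannot come from filling an interval. We do not know whether $\kappa_\w=\tilde c_\w$ whenever $w_{d-1}=1$.

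One can also ask for which tuples $\kappa_\w=c_\w$. Granting $abc$, there are only finitely many for each $d$, and for $d\le2$ only $(1,2)$ and $(2,2)$ remain undecided.

Finally, the endpoint for squares is open: can $\sum_n1/a_n^2$ be rational for a strictly increasing sequence with $\limsup_{n\to\infty}a_n^{1/2^n}>1$? With the numerators allowed in Theorem~\ref{thm:main} it can, since $\sum_{j\ge0}4^j/t_j^2=1/(t_0^2-1)$.

\begin{thebibliography}{9}
\bibitem{BKKKZ} K.~Barreto, J.~Kang, S.~Kim, V.~Kova\v{c}, and S.~Zhang, \emph{Irrationality of rapidly converging series: a problem of Erd\H{o}s and Graham}, arXiv:2601.21442 (2026).
\bibitem{Erdos} P.~Erd\H{o}s, \emph{Some problems and results on the irrationality of the sum of infinite series}, J. Math. Sci. \textbf{10} (1975), 1--7.
\bibitem{EG} P.~Erd\H{o}s and R.~L.~Graham, \emph{Old and new problems and results in combinatorial number theory}, Monogr. Enseign. Math. 28, Geneva, 1980.
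\bibitem{Hancl} J.~Han\v{c}l, \emph{A criterion for linear independence of series}, Rocky Mountain J. Math. \textbf{34} (2004), 173--186.
\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.
\bibitem{Kanoko} T.~Kanoko, \emph{Transcendence of certain reciprocal sums of linear recurrences}, RIMS K\^oky\^uroku \textbf{1274} (2002), 115--122.
\bibitem{Koizumi} J.~Koizumi, \emph{Irrationality of the reciprocal sum of doubly exponential sequences}, Integers \textbf{26} (2026), \#A28.
\bibitem{OpenAI} OpenAI, \emph{The $abc$ conjecture}, preprint, 11 December 2026, \url{https://github.com/openai/math}.
\end{thebibliography}

\end{document}
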